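\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{cpt}{Compactness Theorem}
\newtheorem*{dpr}{Dirichlet Principle}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cp}{\mathrm{cap}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\ic}{\mathrm{i}}
\newcommand{\loc}{L^1_{\mathrm{loc}}}
\newcommand{\qandq}{\quad\text{and}\quad}

\numberwithin{equation}{section}

\begin{document}

\title[Optimal Rational Approximants and the Maximum Principle]{$n$-th Root Optimal Rational Approximants\\ and the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f$ be holomorphic on the complement $A$ of a Jordan domain $D$, with a multi-valued continuation into $D$ off a polar set. For $f$ with finitely many branches and branchpoints, Baratchart, Stahl, and Yattselev found the limit distribution of poles, and the asymptotics of the error in capacity, of every sequence of rational or meromorphic approximants whose error on $\partial D$ is optimal in the $n$-th root sense. We give a short proof of their theorem. It takes place in the plane and rests on the mean value inequality at one point of the minimal cut. The finiteness assumptions are not needed.
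\end{abstract}

\maketitle

\tableofcontents

\section*{List of Symbols}

\noindent
\begin{tabular}{p{2.2cm} l}
$T,D,A$ & a Jordan curve, its interior, and $\overline\C\setminus D$\\
$\mathcal S(A),\mathcal E(A)$ & multi-valued and single-valued functions with polar singular set\\
$\mathcal A_n(D)$ & meromorphic approximants with at most $n$ poles\\
$\mu(M_n)$ & normalized counting measure of the poles of $M_n$\\
$\mathcal K_f,K_f$ & admissible cuts for $f$ and the minimal one\\
$g^\sigma,|\sigma|$ & Green potential in $D$ and mass of a measure $\sigma$\\
$\cp_D(K),\mu_{D,K}$ & Greenian capacity and Green equilibrium distribution of $K$\\
$m$ & area measure
\end{tabular}

\section{Introduction}

Suppose that $f$ is holomorphic on the complement $A$ of a Jordan domain $D$ and continues into $D$, as a multi-valued function, along all paths that avoid a compact polar set. Among the cuts that make $f$ single-valued, let $K_f$ be the one of least Greenian capacity in $D$. Building on the work of Stahl \cite{St85ab,St85c,St86}, Gonchar and Rakhmanov \cite{GR} showed that the $n$-th root of the error of best rational approximation of degree $n$ on $A$ tends to $\exp\{-2/\cp_D(K_f)\}$. They attained this rate with particular interpolants, whose denominators are orthogonal polynomials. Orthogonality also underlies the study of $L^2$-best approximants in \cite{BSY12}.

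No such relations are available for an arbitrary sequence with the optimal rate. Nevertheless, Baratchart, Stahl, and Yattselev \cite{BSY} proved that \emph{the poles of every such sequence distribute according to the Green equilibrium measure of $K_f$, and the approximants converge in capacity off $K_f$ at an explicit geometric rate}, provided that $f$ has finitely many branches and branchpoints. Their proof is the only one known to us. It follows the error over the whole Riemann surface of $f$, and it uses Nehari approximation, the fine topology, balayage, Moore's triod theorem, and results on the Riesz charges of $\delta$-subharmonic functions. The proof given here needs none of these. It quotes only the textbook facts listed in Appendix~\ref{sec:app}, and it never looks at more than two branches of $f$ at a time, so their total number is irrelevant.

The idea is as follows. Write the approximant as $h_n/b_n$, where $b_n$ is a Blaschke product, and let $u$ and $v$ be subharmonic limits of $\frac1n\log\max\{|b_n|,|h_n|\}$ and $\frac1n\log|b_nf-h_n|$. Near a typical point of $K_f$, the function $v$ continues across the cut from either side, and $u$ is the larger of the two continuations. Now take a point where $u$ attains its maximum over $K_f$. The maximum principle gives each continuation a majorant which, in a suitable coordinate, is linear on both sides of the cut. One of the continuations touches its majorant at the chosen point. If the maximum exceeded $-1/\cp_D(K_f)$, this majorant would have a concave corner along the cut, in violation of the mean value inequality. The resulting bound on $u$ can be met with $n$ poles in only one way.

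Several ingredients are borrowed. Clearing the poles with a Blaschke product and comparing limits of logarithmic errors on different branches is the starting point of \cite{BSY}; relations like $u=\max\{v_+,v_-\}$ below go back to the approach of Eremenko and Sodin to value distribution \cite{ES}. Lemma~\ref{lem:chart} is a form of Stahl's structure theorem and symmetry property \cite{St85c}. We include a proof by the classical method of inner variations, cf.\ \cite{MFR,IO}. Applying the symmetry property at an extremal point of a potential is an idea from \cite{St86,GR}. There it serves to construct a test polynomial for which an oscillating integral can be bounded from below, a technique that Xue and Zhang \cite{XZ} recently adapted to optimal approximants of the exponential. Closest in method is the paper of Suetin \cite{Sue}, who treats Pad\'e approximants by the maximum principle alone. He assumes that the cut consists of disjoint arcs joining square root branchpoints, so that $f$ continues past the cut on a two-sheeted surface. What we add is the local argument of Lemma~\ref{lem:main}, which requires neither such a surface nor any estimate of an oscillating integral.

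\section{Preliminaries and Main Results}

Throughout, $T\subset\C$ is a Jordan curve, $D$ is its interior, $A:=\overline\C\setminus D$, and $\|\cdot\|_X$ is the supremum norm on $X$. With $g_D$ the Green function of $D$, we put $g^\sigma(z):=\int g_D(z,w)\,d\sigma(w)$. For compact $K\subset D$, the number $1/\cp_D(K)$ is the infimum of $\int g^\sigma d\sigma$ over probability measures on $K$. When $K$ is not polar, the infimum is attained by a unique measure $\mu_{D,K}$. The capacity of a Borel set is the supremum of the capacities of its compact subsets.

Weak$^*$ convergence of measures is tested on continuous functions with compact support in $D$. We write $w_n\overset{\cp}{\to}w$ in $U\subset D$ if
\[
\lim_{n\to\infty}\cp_D\big(\{z\in F:|w_n(z)-w(z)|>\epsilon\}\big)=0
\]
for all compact $F\subset U$ and all $\epsilon>0$.

\subsection{Class of Approximated Functions}

Let $f$ be holomorphic in a neighborhood of $A$. Assume there is a compact polar set $E\subset D$ such that $f$ continues analytically along every path in $D\setminus E$ that starts close to $T$. We write $f\in\mathcal E(A)$ if this continuation is single-valued and $f\in\mathcal S(A)$ if it is not. The class $\mathcal F(A)$ treated in \cite{BSY} consists of those $f\in\mathcal S(A)$ that have finitely many branches and finitely many branchpoints.

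Denote by $\mathcal K_f$ the family of compact sets $K\subset D$ such that $\overline\C\setminus K$ is connected and $f$ extends holomorphically to it. As in \cite{BSY}, the theorems refer to a set $K_f\in\mathcal K_f$ of least capacity, normalized to be as small as possible:
\begin{equation}
\label{min}
\cp_D(K_f)\leq\cp_D(K)\ \text{ for all }K\in\mathcal K_f,\quad\text{and no proper subset of $K_f$ is in $\mathcal K_f$.}
\end{equation}
We use nothing about $K_f$ beyond \eqref{min}.\footnote{The set $K_f$ is part of the data, here as in \cite[Theorem~2.1]{BSY}, where its existence is quoted from \cite{St85ab}. Komlov \cite{Kom} has since found an error in Stahl's existence argument and has given another one for logarithmic capacity and polar singular sets. Our proof does not depend on how $K_f$ is obtained.}

\subsection{Optimal Rational Approximants}

If $M_n$ has at most $n$ poles in $D$, let $\mu(M_n)$ be the measure that gives mass $1/n$ to each of them, counting multiplicities. For $f\in\mathcal F(A)$, the following is \cite[Theorem~2.1]{BSY}.

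\begin{theorem}
\label{thm:rat}
Let $f\in\mathcal S(A)$, let $K_f$ satisfy \eqref{min}, and let $r_n$ be rational functions of type $(n,n)$ such that $\|f-r_n\|_A^{1/n}\to\exp\{-2/\cp_D(K_f)\}$. Then $\mu(r_n)\overset{w*}{\to}\mu_{D,K_f}$ and
\[
\frac1{2n}\log|f-r_n|\overset{\cp}{\to}g^{\mu_{D,K_f}}-\frac1{\cp_D(K_f)}\quad\text{in}\quad D\setminus K_f.
\]
\end{theorem}

\subsection{Optimal Meromorphic Approximants}

Let $\mathcal A_n(D)$ consist of the meromorphic functions in $D$ that have at most $n$ poles and extend continuously to $T$. Theorem~\ref{thm:rat} is a special case of the next result, which for $f\in\mathcal F(A)$ is \cite[Theorem~2.5]{BSY}.

\begin{theorem}
\label{thm:mer}
Let $f\in\mathcal S(A)$, let $K_f$ satisfy \eqref{min}, and let $M_n\in\mathcal A_n(D)$ be such that
\begin{equation}
\label{opt}
\limsup_{n\to\infty}\|f-M_n\|_T^{1/n}\leq\exp\{-2/\cp_D(K_f)\}.
\end{equation}
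Then both conclusions of Theorem~\ref{thm:rat} are valid for $M_n$ in place of $r_n$.
\end{theorem}

\begin{remark}
\label{rem:rate}
The theorem of Gonchar and Rakhmanov is not used in the proof. In fact, its lower bound comes out as a by-product: $\liminf_n\|f-M_n\|_T^{1/n}\geq\exp\{-2/\cp_D(K_f)\}$ for any $M_n\in\mathcal A_n(D)$.
\end{remark}

The same notation yields a brief proof of the companion results for single-valued functions, \cite[Theorems~2.3 and~2.6]{BSY}.

\begin{theorem}
\label{thm:polar}
Let $f\in\mathcal E(A)$, and let $M_n\in\mathcal A_n(D)$ be such that $\|f-M_n\|_T^{1/n}\to0$. Then, for every compact $F\subset D\setminus E$ and every $a>0$,
\[
\lim_{n\to\infty}\cp_D\big(\{z\in F:|f(z)-M_n(z)|>a^n\}\big)=0.
\]
Moreover, for each neighborhood $V$ of $E$ there are rational functions $R_n$, whose poles are among those of $M_n$ in $V$ (counting multiplicities), such that $\|f-R_n\|_A^{1/n}\to0$.
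\end{theorem}

\section{Proof of Theorem~\ref{thm:mer}}

\subsection{Notation}

Put $K:=K_f$ and $\Omega:=D\setminus K$. The set $\Omega$ is a domain because $\overline\C\setminus K$ is one. Let $B\subset D\setminus E$ be a simply connected domain and $O$ a component of $B\setminus K$. Since $\Omega\setminus E$ is connected, the restriction of $f$ to $O$ continues along every path in $B$. Hence it extends to a holomorphic function $f_O$ in $B$. If $B$ meets both $K$ and $\Omega$, then
\begin{equation}
\label{distinct}
\text{the functions $f_O$ are not all the same,}
\end{equation}
since otherwise $K\setminus B\in\mathcal K_f$, contrary to \eqref{min}. As closed polar sets do not disconnect $B$, it follows that
\begin{equation}
\label{thick}
\text{every neighborhood of a point of $K\setminus E$ meets $K$ in a non-polar set.}
\end{equation}
Also $K\not\subset E$, because $f$ is multi-valued. Thus $K$ is not polar, and we may set
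\[
\omega:=\mu_{D,K},\qquad \ell:=1/\cp_D(K),\qquad G:=g^\omega.
\]
The function $G$ is superharmonic in $D$, is harmonic in $\Omega$, and tends to $0$ at $T$. Moreover, $0<G\leq\ell$ in $D$ and $G=\ell$ quasi everywhere on $K$.

Finally, fix a conformal map $\phi$ of $D$ onto the unit disk $\D$, extended to a homeomorphism of the closures. Choose $r<1$ with $|\phi|<r$ on $K$, and let $\Gamma:=\{|\phi|=r\}$.

\subsection{Local Structure of the Minimal Set}

\begin{lemma}
\label{lem:chart}
There is a compact polar set $Z\subset K$ with the following property. Each $x\in K\setminus Z$ has a neighborhood $B\subset D$ and a conformal map $\zeta$ of $B$ onto a disk centered at $\zeta(x)=0$ such that, with $y:=\im\zeta$ and $B_\pm:=\{\pm y>0\}$,
\begin{itemize}
\item[(i)] $G=\ell-|y|$ in $B$ and $K\cap B=\{y=0\}$;
\item[(ii)] the restrictions of $f$ to $B_\pm$ extend to holomorphic functions $f_+\not\equiv f_-$ in $B$.
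\end{itemize}
In particular, $K$ has zero area.
\end{lemma}

\begin{proof}
Take a disk $B\subset D\setminus E$ and a complex-valued $\eta\in C_c^\infty(B)$. For small real $t$, the map $\Phi_t(z):=z+t\eta(z)$ is a diffeomorphism of $\overline\C$ that preserves $B$. The function equal to $f$ off $K\cup\supp\eta$, and to $f_O$ on $\Phi_t(O)$ for each component $O$ of $B\setminus K$, is holomorphic in the complement of $\Phi_t(K)$. Hence $\Phi_t(K)\in\mathcal K_f$. By \eqref{min} and the Dirichlet principle, see \eqref{dirichlet},
\[
\int|\nabla G|^2dm=2\pi\ell^2\cp_D(K)\leq2\pi\ell^2\cp_D(\Phi_t(K))\leq\int|\nabla(G\circ\Phi_t^{-1})|^2dm.
\]
After a change of variables, the last integral becomes
\[
4\int\frac{\big|\partial G\,\overline{\partial\Phi_t}-\bar\partial G\,\overline{\bar\partial\Phi_t}\big|^2}{|\partial\Phi_t|^2-|\bar\partial\Phi_t|^2}\,dm
=\int|\nabla G|^2dm-8t\,\re\int(\partial G)^2\,\bar\partial\eta\,dm+O(t^2).
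\]
The linear term must vanish, both for $\eta$ and for $\ic\eta$. By Weyl's lemma, $(\partial G)^2$ therefore agrees almost everywhere with a function $Q$ holomorphic in the domain $D\setminus E$. Since $G$ is not constant, the zeros of $Q$ are isolated. So $Z:=K\cap(E\cup\{Q=0\})$ is compact and polar.

Near $x\in K\setminus Z$, define $\zeta$ by $\zeta(x)=0$ and $(\zeta')^2=-4Q$. Let now $B\subset D\setminus E$ be a neighborhood of $x$ that $\zeta$ maps conformally onto a disk centered at $0$. In this coordinate $(\partial_\zeta G)^2=-1/4$, that is, $\nabla G=(0,\pm1)$ almost everywhere. Thus $G$ coincides with a Lipschitz function of $y$ of slope $\pm1$, first almost everywhere and then everywhere by superharmonicity. For the same reason, this function is concave. Being continuous in $B$, the function $G$ equals its maximum $\ell$ on all of $K\cap B$ by \eqref{thick}, in particular at $x$. Hence $G=\ell-|y|$ and $K\cap B\subset\{y=0\}$. The reverse inclusion holds because $G$ is harmonic off $K$. This proves (i), and (ii) is then \eqref{distinct}.
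\end{proof}

\subsection{Logarithmic Error Functions}

Put $\mu_n:=\mu(M_n)$. Let $b_n$ be a finite Blaschke product in the variable $\phi$ whose zeros are the poles of $M_n$, and let $h_n:=b_nM_n$. Then $|b_n|=\exp\{-ng^{\mu_n}\}$, and $h_n$ is holomorphic in $D$ with $|h_n|\leq\|M_n\|_T=O(1)$. Define the subharmonic functions
\[
u_n:=\frac1n\log\max\{|b_n|,|h_n|\}\ \text{ in }D\qandq v_n:=\frac1n\log|b_nf-h_n|\ \text{ in }\Omega.
\]
They satisfy
\begin{equation}
\label{basic}
-g^{\mu_n}\leq u_n\leq O(1/n),\qquad v_n\leq u_n+\frac1n\log(1+|f|),\qquad \frac1n\log|f-M_n|=v_n+g^{\mu_n}.
\end{equation}
In the ring between $\Gamma$ and $T$, the maximum principle gives
\begin{equation}
\label{ring}
v_n\leq\Big(1-\frac{\log|\phi|}{\log r}\Big)\frac1n\log\|f-M_n\|_T+O(1/n).
\end{equation}

By the compactness theorem of Section~\ref{ssec:sub}, every sequence of indices has a subsequence along which
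\[
\mu_n\overset{w*}{\to}\mu,\qquad g^{\mu_n}\to g^\mu,\qquad u_n\to u,\qquad v_n\to v,
\]
the functions converging almost everywhere and in $\loc$. Here $|\mu|\leq1$, while $u$ and $v$ are subharmonic in $D$ and $\Omega$, respectively. For the moment we allow $v\equiv-\infty$, in which case $v_n\to v$ locally uniformly instead. Fix such a subsequence. We shall repeatedly use that an inequality between two subharmonic functions holds everywhere once it holds almost everywhere. Thus \eqref{opt}, \eqref{basic}, and \eqref{ring} yield
\begin{equation}
\label{limits}
-g^\mu\leq u\leq0\ \text{ in }D,\qquad v\leq u\ \text{ in }\Omega,\qquad\limsup_{z\to T}v(z)\leq-2\ell.
\end{equation}

\begin{lemma}
\label{lem:max}
For $B$ as in Lemma~\ref{lem:chart}, there are subharmonic functions $v_+,v_-$ in $B$ such that
\[
v_\pm=v\ \text{ in }B_\pm\qandq\max\{v_+,v_-\}=u\ \text{ in }B.
\]
\end{lemma}

\begin{proof}
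Let $v_\pm$ be limits of $\frac1n\log|b_nf_\pm-h_n|$ along a further subsequence. The first claim is then clear. At any point where $f_+\neq f_-$, the linear map $(b,h)\mapsto(bf_+-h,\,bf_--h)$ is invertible. So, at that point, the ratio of $\max_\pm|b_nf_\pm-h_n|$ to $\max\{|b_n|,|h_n|\}$ lies between two positive constants independent of $n$. Hence $\max\{v_+,v_-\}=u$ almost everywhere, and therefore everywhere in $B$.
\end{proof}

\subsection{The Main Estimate}

\begin{lemma}
\label{lem:main}
We have $u\leq-G$ in $D$ and $v\leq G-2\ell$ in $\Omega$.
\end{lemma}

\begin{proof}
Choose a superharmonic function $P\geq0$ in $D$ with $P\not\equiv+\infty$ and $P=+\infty$ on $Z$. Its only role is to keep the extremal point away from $Z$. Fix $\epsilon>0$. The subharmonic function $u-\epsilon P$ is non-positive, is finite quasi everywhere, and equals $-\infty$ on $Z$. Hence it attains its maximum over $K$ at some $x\in K\setminus Z$, and we can write
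\[
(u-\epsilon P)(x)=\max_K(u-\epsilon P)=-\kappa\ell,\qquad0\leq\kappa<\infty.
\]
The maximum principle in $\Omega$ gives
\begin{equation}
\label{major}
u-\epsilon P\leq-\kappa G\qandq v-\epsilon P\leq-\kappa G-2(\ell-G).
\end{equation}
Indeed, the right-hand sides are bounded and harmonic in $\Omega$. At $T$ they tend to $0$ and $-2\ell$, and \eqref{limits} applies. At points of $K\setminus Z$ they both tend to $-\kappa\ell$ by Lemma~\ref{lem:chart}, while $v-\epsilon P\leq u-\epsilon P$ and the latter function is upper semicontinuous. At points of $Z$ the left-hand sides tend to $-\infty$.

Now pass to the neighborhood $B$ of $x$, in which $G=\ell-|y|$. In $B_\pm$ we bound $v_\pm=v$ by the second inequality in \eqref{major}, and in $B_\mp$ we bound $v_\pm\leq u$ by the first one. The two bounds combine into
\begin{equation}
\label{corner}
v_\pm-\epsilon P\leq-\kappa\ell+(\kappa-1)|y|\mp y\quad\text{in}\quad B\setminus K.
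\end{equation}
By Lemma~\ref{lem:max}, one of the two subharmonic functions on the left equals $-\kappa\ell$ at $x$. Apply the mean value inequality to it over a small disk centered at $\zeta=0$. As $y$ has mean zero and $|y|$ has positive mean, we obtain $\kappa\geq1$.

Thus \eqref{major} holds with $1$ in place of $\kappa$. Letting $\epsilon\to0$, we get both assertions almost everywhere, since $K$ has zero area. Hence they hold everywhere.
\end{proof}

\subsection{Asymptotic Distribution of Poles}

\begin{lemma}
\label{lem:poles}
We have $\mu=\omega$ and $u=-G$.
\end{lemma}

\begin{proof}
By \eqref{limits} and Lemma~\ref{lem:main}, $G\leq-u\leq g^\mu$. So $g^\mu-G$ is non-negative and superharmonic in $\Omega$. Let $\lambda$ be the measure on $\Gamma$ that corresponds under $\phi$ to normalized arclength. Its potential $g^\lambda=-\log\max\{|\phi|,r\}$ is at most $\log(1/r)$, with equality on $K$. By Fubini's theorem,
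\[
\int(g^\mu-G)\,d\lambda=\int g^\lambda d\mu-\int g^\lambda d\omega\leq(|\mu|-1)\log(1/r)\leq0.
\]
Hence $g^\mu-G$ vanishes somewhere on $\Gamma$, and so throughout $\Omega$ by the minimum principle. Since $K$ has zero area, $g^\mu=G$ in $D$, and both claims follow.
\end{proof}

\subsection{Computation of the Logarithmic Error Function}

\begin{lemma}
\label{lem:error}
We have $v=G-2\ell$ in $\Omega$.
\end{lemma}

\begin{proof}
Take any $x\in K\setminus Z$ with its neighborhood $B$. Since $v_\pm=v\leq G-2\ell$ in $B_\pm$ and $v_\pm\leq u=-G$ in $B_\mp$, the subharmonic functions $v_\pm+\ell\pm y$ are non-positive in $B$. As $\max\{v_+(x),v_-(x)\}=u(x)=-\ell$, one of them vanishes at $x$, and hence in all of $B$. Thus $v=G-2\ell$ in $B_+$ or in $B_-$. By Lemma~\ref{lem:main} and the maximum principle, this equality extends to $\Omega$.
\end{proof}

The limits just found do not depend on the subsequence. Consequently, along the full sequence,
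\begin{equation}
\label{full}
\mu_n\overset{w*}{\to}\omega,\qquad g^{\mu_n}\to G\ \text{ in }\loc(D),\qquad v_n\to G-2\ell\ \text{ in }\loc(\Omega).
\end{equation}
The first relation is the first conclusion of Theorem~\ref{thm:mer}.

Observe also that Lemma~\ref{lem:error} needed \eqref{opt} only along the chosen subsequence. If $\|f-M_n\|_T\leq e^{-2n\rho}$ held for infinitely many $n$ with some $\rho>\ell$, then \eqref{ring} would give $\limsup_{z\to T}v(z)\leq-2\rho$, contradicting that lemma. This justifies Remark~\ref{rem:rate}.

\subsection{Convergence in Capacity}

Let $F\subset\Omega$ be compact, and let $W\supset F$ be open with compact closure in $\Omega$. Denote by $\alpha_n$ and $\beta_n$ the restrictions to $W$ of the measures $\mu_n$ and $\frac1{2\pi}\Delta v_n$. By \eqref{full}, the positive measures $\mu_n$ and $\Delta v_n$ tend to zero as distributions in $\Omega$. Therefore $|\alpha_n|+|\beta_n|\to0$, and $g^{\alpha_n+\beta_n}\to0$ in $L^1(D)$. In view of \eqref{basic},
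\[
\frac1n\log|f-M_n|=H_n+g^{\alpha_n}-g^{\beta_n},\qquad H_n:=(v_n+g^{\beta_n})+g^{\mu_n-\alpha_n}.
\]
The functions $H_n$ are harmonic in $W$. By \eqref{full} they converge to $2G-2\ell$ in $L^1(W)$, and hence uniformly on $F$. So, given $\epsilon>0$, for all large $n$ we have
\[
\Big\{z\in F:\Big|\frac1{2n}\log|(f-M_n)(z)|-G(z)+\ell\Big|>\epsilon\Big\}\subset\big\{g^{\alpha_n+\beta_n}>\epsilon\big\}.
\]
By \eqref{weak}, the last set has capacity at most $(|\alpha_n|+|\beta_n|)/\epsilon$, which tends to zero. This completes the proof of Theorem~\ref{thm:mer}. \qed

\section{Proof of Theorem~\ref{thm:polar}}

Define $\mu_n$, $v_n$, and $\Gamma$ as before, with $E$ in place of $K$. Relations \eqref{basic} and \eqref{ring} remain valid. By the latter, $v_n\to-\infty$ near $T$. The compactness theorem then shows that $v_n\to-\infty$ locally uniformly in the domain $D\setminus E$. On a compact set $F\subset D\setminus E$, the inequality $|f-M_n|>a^n$ forces $g^{\mu_n}>\log a-\max_Fv_n$. As $|\mu_n|\leq1$, the first assertion follows from \eqref{weak}.

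For the second assertion we look, as in \cite{BSY}, for a contour around $E$ on which the error is small. Take a real $\chi\in C_c^\infty(V\cap D)$ equal to $1$ near $E$. By Sard's theorem, there is a compact interval $I\subset(0,1)$ of regular values of $\chi$. The curves $\gamma_t:=\partial\{\chi>t\}$, $t\in I$, have uniformly bounded lengths and lie in a fixed compact subset of $D\setminus E$. Since $\chi$ is Lipschitz, \eqref{green} gives a constant $C$ such that
\[
g^{\mu_n}(z)\leq\int\log\frac C{|t-\chi(w)|}\,d\mu_n(w),\qquad z\in\gamma_t.
\]
The integral of the right-hand side over $t\in I$ is bounded above independently of $n$. Hence we can pick $t_n\in I$ so that the potentials $g^{\mu_n}$ are uniformly bounded on $\gamma_{t_n}$. By \eqref{basic}, $\|f-M_n\|_{\gamma_{t_n}}^{1/n}\to0$. Let $R_n$ be the sum of $f(\infty)$ and the principal parts of $M_n$ at its poles in $\{\chi>t_n\}$. Cauchy's formula gives
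\[
f(z)-R_n(z)=\frac1{2\pi\ic}\int_{\gamma_{t_n}}\frac{f(\xi)-M_n(\xi)}{z-\xi}\,d\xi,\qquad z\in A,
\]
and so $\|f-R_n\|_A^{1/n}\to0$. \qed

\appendix

\section{Potential Theory in the Plane}
\label{sec:app}

\subsection{Subharmonic Functions}
\label{ssec:sub}

The constant $-\infty$ counts as subharmonic. The value of a subharmonic function at a point is the limit of its area means over shrinking disks centered there \cite[Chapter~2]{Ran}. This is why inequalities between such functions pass from almost every point to every point. The following is contained in \cite[Theorem~4.1.9]{Hor}.

\begin{cpt}
Let $s_n$ be subharmonic in a domain and locally uniformly bounded above. Then either $s_n\to-\infty$ locally uniformly, or some subsequence converges in $\loc$ and almost everywhere to a subharmonic function $s\not\equiv-\infty$.
\end{cpt}

\subsection{Polar Sets}

Polar sets are the sets of zero capacity, and \emph{quasi everywhere} means outside such a set. They have zero area, and a countable union of Borel polar sets is polar. Removing a closed polar set from a domain leaves it connected. A subharmonic function in a domain is finite quasi everywhere unless it is identically $-\infty$. For each compact polar set $Z$ there is a superharmonic function in $\C$, not identically $+\infty$, that equals $+\infty$ on $Z$; adding a constant makes it positive in $D$. All this is in \cite[Sections~3.2, 3.5, and~3.6]{Ran}.

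\subsection{Green Potentials and Capacities}

For a non-polar compact set $K\subset D$, the potential of $\mu_{D,K}$ is at most $1/\cp_D(K)$ in $D$, with equality quasi everywhere on $K$ \cite[Section~II.5]{ST}. If $\sigma$ is a finite measure and $K\subset\{g^\sigma>t\}$, then $t\leq\int g^\sigma d\mu_{D,K}=\int g^{\mu_{D,K}}d\sigma\leq|\sigma|/\cp_D(K)$. Hence
\begin{equation}
\label{weak}
\cp_D(\{g^\sigma>t\})\leq|\sigma|/t,\qquad t>0.
\end{equation}
Comparison of $D$ with a disk centered at $w$ gives
\begin{equation}
\label{green}
g_D(z,w)\leq\log\frac{\mathrm{diam}\,D}{|z-w|},
\end{equation}
so that $\int_Dg^\sigma dm\leq C_D|\sigma|$. The potential of a smooth, compactly supported density is continuous and tends to zero at $T$. Therefore, if $\sigma_n\overset{w*}{\to}\sigma$ with bounded masses, then $g^{\sigma_n}\to g^\sigma$ as distributions, and hence in $\loc(D)$ by the compactness theorem.

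Lastly, we need the description of capacity by the Dirichlet integral; see \cite{Bag} and \cite[Section~2.2]{FOT}.

\begin{dpr}
For compact $K\subset D$, the number $2\pi\,\cp_D(K)$ is the infimum of $\int|\nabla\psi|^2dm$ over real $\psi\in C_c^\infty(D)$ with $\psi\geq1$ on $K$. If $K$ is not polar, minimizing sequences converge in the Sobolev space $W^{1,2}(D)$ to $\psi_K:=\cp_D(K)\,g^{\mu_{D,K}}$.
\end{dpr}

Let $\Phi$ be a diffeomorphism of $D$ equal to the identity off a compact set. Composing a minimizing sequence for $K$ with $\Phi^{-1}$, we obtain
\begin{equation}
\label{dirichlet}
2\pi\,\cp_D(\Phi(K))\leq\int|\nabla(\psi_K\circ\Phi^{-1})|^2dm,
\end{equation}
with equality when $\Phi$ is the identity.

\end{document}
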